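\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathsf A}
\newcommand{\J}{\mathbf J}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Jac}{Jac}

\title{Real configuration spaces and higher-dimensional free-field realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

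\begin{abstract}
We give a short proof of the theorem of Gui, Wang and Williams that the free
ghost chiral algebra on $\mathbb A^2$ realizes the higher Virasoro--Kac--Moody
extension of class $\Td(\mathcal T)\Ch(V)$. We obtain the higher residue by
integrating over configurations of points in $\R^d$. The one-loop operation
then becomes an integral over points on a circle, from which the Todd class can
be read off. The proof works in every dimension $d\ge2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The chiral algebras of Beilinson and Drinfeld \cite{BD} encode operator
products on a curve as operations on $\D$-modules. On $\mathbb A^d$ with
$d\ge2$, the singularities of these products lie in higher coherent cohomology,
and the Jacobi identity holds only up to homotopy. Gui, Wang and Williams
\cite{GWW} made this theory explicit in the Jouanolou model. They constructed a
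unit chiral algebra, and from it a free ghost chiral algebra $\F_V$ for each
vector space $V$.

Let $\mathfrak{witt}_d\ltimes\mathfrak g_d$ be the dg Lie algebra of derived
vector fields and $\mathfrak g$-valued functions on $\mathbb A^d-\{0\}$. Let
$h(\F_V)$ be the $L_\infty$ algebra of modes of $\F_V$ on the same space. Our
purpose is to give a simpler proof of the following result. The case $d=2$ is
the free-field realization theorem of \cite[\S3.4]{GWW}.

\begin{thm*}[see Theorem \ref{thm:main} and Corollary \ref{cor:any}]
Let $d\ge2$, and let $V$ be a finite-dimensional representation of a Lie
algebra $\mathfrak g$. The quadratic fields define a strict $L_\infty$ morphism
\[
 \rho\colon(\mathfrak{witt}_d\ltimes\mathfrak g_d)^\flat_{\mathsf c}
 \longrightarrow h(\F_V)
\]
from the central extension with cocycle
$\mathsf c=[\Td(\mathcal T)\Ch(V)]_{2d+2}$. It maps the central line
isomorphically onto the modes of the unit.
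\end{thm*}

Here $\F_V$ is built on the unit chiral algebra of Section \ref{s:unit}. For
$d=2$ any unit chiral algebra may be used, including that of \cite{GWW}.

The original proof defines residues by Gaussian Feynman integrals, controls
them on a compactification of Schwinger space, and checks that they respect the
relations of the model. It then derives a recursion for Laman graphs, expands
the triangle graph to third order, and compares coefficients for each type of
input. We replace these steps by two formulas.

The first defines the residue. Take the $z_i$ purely imaginary, substitute
\[
 x_{ij}=\frac{u_{ij}}{(u_{ij}|z_i-z_j)+\epsilon},
 \qquad u_{ij}=\frac{p_i-p_j}{|p_i-p_j|},
\]
integrate over configurations $p$ in $\R^d$ modulo translation and scaling, and
let $\epsilon\to0$. The integrand is smooth on the usual Fulton--MacPherson
compactification. The result is visibly $\D$-linear, and the $L_\infty$
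relations are Stokes' formula.

The second formula, \eqref{eq:torus}, writes the sum of all one-loop graphs as
a single integral over $(\R/\Z)^{d+1}$. Its expansion is the cycle expansion of
the Todd class. Thus the cocycle itself is identified, for all inputs and all
dimensions at once.

Several ideas come from earlier work. Budzik, Gaiotto, Kulp, Wu and Yu
\cite{BGKWY} evaluate holomorphic Feynman integrals by making $\bar z$ real and
$z$ imaginary and passing to edge momenta. We turn their contour into a
definition on the whole Jouanolou model, and Proposition \ref{prop:wheel} is a
version of their one-loop computation. The use of Stokes' formula follows
Kontsevich \cite{Ko}. The evaluation of cycles on a circle by Bernoulli numbers
is taken from Feigin, Felder and Shoikhet \cite{FFS}. The Wick construction and
the counting of propagators are as in \cite{GWW}, where the weighted graph
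Laplacian is also used.

There are two other closely related results. Felder, Gui and Young \cite{FGY}
obtain a unit chiral algebra in a different model by computing the homology of
the chiral operad. Gui and Williams \cite{GW1,GW2} prove a Todd class formula in
every dimension for the Tate extension, which is defined without chiral
operations. We use neither result. The only outside input to the theorem is the
Fulton--MacPherson compactification, recalled in \S\ref{s:FM}.

In the last section we also recover the Laman graph recursion of \cite{GWW} by a
change of variables. It is not needed for the theorem.

\subsection*{Conventions}
\begin{itemize}
\item We work over $\C$ with $d\ge2$. We write $(a|b)=\sum_s a^sb^s$,
$z_{ij}=z_i-z_j$ and $\R_+=(0,\infty)$.
\item We use $d^dz$ to identify right and left $\D$-modules. The right action
of $\partial_{z_i}$ is then $\lambda_i=-\partial_{z_i}$. The generator of
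$\omega[d-1]$ is $d\mathbf z$.
\item For $S\subset I$, the set $I/S$ is obtained by collapsing $S$ to one
label $\bullet$.
\end{itemize}

\section{The Jouanolou model and chiral operations}

\subsection{The Jouanolou model}
The model for functions on $\mathbb A^d-\{0\}$ is the commutative dg algebra
\[
 \A=\C[z^s,x^s,\bd x^s]_{1\le s\le d}\big/\big((x|z)-1,\ (\bd x|z)\big),
 \qquad \bd z^s=0 .
\]
It is a $\D$-module: the derivations $\partial_s=\partial_{z^s}$ commute with
$\bd$ and satisfy $\partial_sx^t=-x^sx^t$. The model $\J^I$ for
$\Conf_I(\mathbb A^d)$ has generators $z_i$, $x_{ij}=-x_{ji}$ and $\bd x_{ij}$,
with the same relations and derivations for each pair $(z_{ij},x_{ij})$. For
$\alpha\in\A$ and an ordered pair $e=ij$, we write $\alpha_e$ for the
corresponding element of $\J^I$.

Let $\iota$ be contraction with the Euler field on $\C[x,\bd x]$. For a form
$\eta$ that is homogeneous of degree $m\ge1$ in $(x,\bd x)$, put
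\[
 [\eta]=(m-1)!\,\iota\eta\in\A .
\]
The \emph{propagator} is the Bochner--Martinelli form
$P=[\bd x^1\cdots\bd x^d]$.

\begin{lem}\label{lem:span}
The elements $[\eta]$ span $\A$ over $\C[z]$, and
$-\partial_s[\eta]=[x^s\eta]$. The top degree part of $\A$ is
$\A^{d-1}=\D\cdot P$, and $P$ spans $\A/\operatorname{Im}\partial$.
\end{lem}

\begin{proof}
For $\alpha\in\C[x,\bd x]$ the relations give
$\alpha=\sum_sz^s\,\iota(\bd x^s\,\alpha)$. The operator $-\partial_s$ is the
Lie derivative along $x^s$ times the Euler field, so it multiplies $\iota\eta$
by $mx^s$. This proves the first sentence.

It follows that $\A$ is generated over $\D$ by the forms
$[\bd x^{s_1}\cdots\bd x^{s_m}]$ with $1\le m\le d$, which have degree $m-1$.
Hence $\A/\operatorname{Im}\partial$ is spanned by the elements
$z^a[\bd x^{s_1}\cdots\bd x^{s_m}]$. The operator $\sum_s\partial_sz^s$
multiplies such an element by $d+|a|-m$, which vanishes only if $a=0$ and $m=d$.
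\end{proof}

\subsection{Homotopy chiral algebras}\label{s:def}
We recall the definitions of \cite[\S1]{GWW}. A chiral operation on a graded
$\D$-module $M$ is a $\D$-linear map
\[
 \mu_I\colon\J^I\otimes_{\mathcal O}M^{\boxtimes I}\longrightarrow\Delta_*M .
\]
Elements of $\Delta_*M$ are sums of terms $F(\lambda)(m\,\delta_I)$. Here $F$ is
a polynomial, $m\in M$, and $\delta_I$ is the delta function of the small
diagonal.

To form the composite $\mu_{I/S}\circ\mu_S$, write the input as a sum of
products $\alpha'\alpha''$, where $\alpha'$ is an input of $\mu_S$ and
$\alpha''$ involves no $x_{ij}$ or $\bd x_{ij}$ with $i,j\in S$. In
$\mu_S(\alpha')\alpha''$, move all the $\lambda$'s to the front by the Leibniz
rule. Restrict the factor that now multiplies $\delta_S$ to the diagonal, by
$z_i\mapsto z_\bullet$ and $x_{ij}\mapsto x_{\bullet j}$ for $i\in S$,
$j\notin S$. Then apply $\mu_{I/S}$.

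\begin{defn}
A \emph{homotopy chiral algebra} structure on $M$ is a family of symmetric
chiral operations $\mu_I$ of degree one on $M[1]$, for $|I|\ge2$, such that
\begin{equation}\label{eq:Linf}
 -\mu_I\circ\bd=\sum_{S\subsetneq I,\ |S|\ge2}\mu_{I/S}\circ\mu_S .
\end{equation}
A \emph{unit chiral algebra} is such a structure on $\omega[d-1]$ with
$\mu_{\{1,2\}}(P_{12})=\delta_{\{1,2\}}$.
\end{defn}

Here and below we suppress shifted volume forms. The normalization is that of
\cite[\S4.1]{GWW}. For degree reasons, the operation $\mu_I$ of a unit chiral
algebra vanishes on $\J^I$ outside degree $d(|I|-1)-1$.

\section{Configuration space integral construction}\label{s:unit}

In this section we prove the following result and compute the one-loop
operation.

\begin{thm}\label{thm:unit}
The integrals $R_I$ defined in \S\ref{s:res} make $\omega[d-1]$ a
$GL_d$-equivariant unit chiral algebra.
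\end{thm}

\subsection{Real configuration spaces}\label{s:FM}
Let $C_I$ be the Fulton--MacPherson compactification of $\Conf_I(\R^d)$ modulo
translations and positive dilations. We use these standard facts
\cite{GJ,Si,Me}.
\begin{enumerate}
\item $C_I$ is a compact manifold with corners of dimension $d(|I|-1)-1$. The
directions $u_{ij}=(p_i-p_j)/|p_i-p_j|$ extend smoothly to it.
\item Its codimension one faces are the products $C_{I/S}\times C_S$ with
$S\subsetneq I$ and $|S|\ge2$. On such a face, $u_{ij}$ is pulled back from
$C_S$ if $i,j\in S$, and from $C_{I/S}$ otherwise.
\item With suitable orientations, the fundamental chains $[C_I]$ satisfy the
shifted $L_\infty$ relations. That is, a permutation $\sigma$ acts on $[C_I]$ by
$\operatorname{sgn}(\sigma)^d$, and the faces enter Stokes' formula with the
signs that \eqref{eq:Linf} prescribes for operations on $\omega[d]$.
\end{enumerate}

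\subsection{Higher residues}\label{s:res}
Let $z$ range over $(\sqrt{-1}\,\R^d)^I$. Put
$\Lambda_I=\{\lambda\in(\R^d)^I\mid\sum_i\lambda_i=0\}$, with Lebesgue measure
in any $|I|-1$ of the $\lambda_i$. We realize $\Delta_*\mathcal O$ as the
$\D$-module of distributions in $z$ generated by
\[
 \delta_I=\int_{\Lambda_I}e^{-(\lambda|z)}\,d\lambda,
 \qquad (\lambda|z)=\sum_i(\lambda_i|z_i).
\]
The operator $\lambda_i=-\partial_{z_i}$ multiplies the integrand by the
variable $\lambda_i$, so the two uses of the letter agree.

Choose numbers $\epsilon_{ij}=\epsilon_{ji}>0$. For a polynomial $\alpha$ in the
generators of $\J^I$, let $\alpha^\epsilon$ be the smooth form on $C_I$,
depending on $z$, obtained by the substitution
\[
 x_{ij}\longmapsto y_{ij}u_{ij},\qquad
 \bd x_{ij}\longmapsto d(y_{ij}u_{ij}),\qquad
 y_{ij}=\frac1{(u_{ij}|z_{ij})+\epsilon_{ij}} .
\]
Here $d$ is the de Rham differential of $C_I$. The substitution is $\D$-linear
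and takes $\bd$ to $d$. Define
\[
 R_I(\alpha)=\lim_{\epsilon\to0}\int_{C_I}\alpha^\epsilon .
\]

To study this limit, let $E$ be a finite list of oriented edges on $I$, with
repetitions allowed. On $C_I\times[0,\infty)^E$ define the \emph{edge momenta}
$k_e=r_eu_e$. Let $\lambda_i$ be the net momentum leaving $i$, so that
$\sum_e(k_e|z_e)=(\lambda|z)$. We need one estimate:
\begin{equation}\label{eq:bound}
 r_e\le\sum_{i,s}|\lambda_i^s| .
\end{equation}
By continuity it suffices to prove this over the interior of $C_I$. Suppose that
$e$ joins $i$ and $j$ with $p_i^s>p_j^s$, and let $S=\{l\mid p_l^s\ge p_i^s\}$.
Every edge between $S$ and its complement carries nonnegative $s$-momentum out
of $S$. Hence $|k_e^s|\le\sum_{l\in S}\lambda_l^s$. Summing over $s$ gives
\eqref{eq:bound}.

\begin{prop}\label{prop:limit}
Let $C$ be $C_I$ or one of its faces. Then $\int_C\alpha^\epsilon$ converges as
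a distribution when $\epsilon\to0$. The limit depends only on the class of
$\alpha$ in $\J^I$.
\end{prop}

\begin{proof}
The form $\alpha^\epsilon$ is a sum of terms $g(z)\,\xi\prod_{e\in E}y_e$, where
the polynomial $g$ and the smooth form $\xi$ do not depend on $\epsilon$. Write
$y_e=\int_0^\infty e^{-(k_e|z_e)-\epsilon_er_e}dr_e$. Pairing the integral of
one term with a test function $\varphi$ gives
\[
 \int_C\xi\int_{\R_+^E}\widehat{g\varphi}(\lambda)\,
 e^{-\sum\epsilon_er_e}\,dr .
\]
By \eqref{eq:bound}, the Fourier transform $\widehat{g\varphi}(\lambda)$
decreases rapidly in $r$, uniformly on $C$. So dominated convergence applies.

The relations of $\J^I$ are sent to $-\epsilon_ey_e$ and
$\epsilon_ey_e^2(du_e|z_e)$. Any multiple of them is therefore sent to
$\epsilon_e$ times terms of the above form, and has limit zero.
\end{proof}

For $\eta$ homogeneous of degree $m$ we have
$\eta(ru)=r^m\eta(u)+r^{m-1}dr\wedge(\iota\eta)(u)$. Since $\iota^2=0$, it
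follows that
\[
 [\eta]^\epsilon=(m-1)!\,y^m(\iota\eta)(u)
 =\int_{r\in\R_+}e^{-(k|z)-\epsilon r}\,\eta(k).
\]
Hence, as distributions, and with a sign depending only on the form degrees,
\begin{equation}\label{eq:mom}
 R_I\Big(\prod_{e\in E}[\eta_e]_e\Big)
 =\pm\int_{C_I\times\R_+^E}e^{-(\lambda|z)}\prod_{e\in E}\eta_e(k_e).
\end{equation}

\begin{prop}\label{prop:local}
The map $R_I$ takes values in $\Delta_*\mathcal O$. As an operation on
$\omega[d]$ it is $GL_d$-equivariant.
\end{prop}

\begin{proof}
By Lemma \ref{lem:span} it suffices to treat \eqref{eq:mom} when $E$ is the
complete graph. At an interior point, fix the scale of $p$ by requiring
\[
 k_{ij}=c_{ij}(p_i-p_j),\qquad
 c\in\Sigma=\Big\{c_{ij}>0,\ \sum_{i<j}c_{ij}=1\Big\}.
\]
For fixed $c$, the map $p\mapsto\lambda$ is the weighted Laplacian. It is an
isomorphism $(\R^d)^I/\R^d\to\Lambda_I$, because
$(\lambda|p)=\sum c_{ij}|p_i-p_j|^2$. Thus $(c,\lambda)$ identifies the interior
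of the domain, which is connected, with an open subset of full measure in
$\Sigma\times\Lambda_I$.

In these coordinates each $k_e$ is linear in $\lambda$. So the top degree part
of $\prod\eta_e(k_e)$ is $Q(c,\lambda)\,dc\,d\lambda$, where $Q$ is a polynomial
in $\lambda$ of bounded degree. By \eqref{eq:bound}, the set $|\lambda|\le1$ is
compact in $C_I\times[0,\infty)^E$. Hence $Q$ is integrable on
$\Sigma\times\{|\lambda|\le1\}$. All norms on a finite-dimensional space of
polynomials are equivalent, so each coefficient of $Q$ is integrable on
$\Sigma$. Therefore $F(\lambda)=\int_\Sigma Q\,dc$ is a polynomial, and
\eqref{eq:mom} equals $\pm F(\lambda)\delta_I$.

Finally, $k(c,g\lambda)=g\,k(c,\lambda)$ for $g\in GL_d(\R)$. So the map
$(\eta_e)\mapsto F(\lambda)\,d\lambda$ commutes with $GL_d^+(\R)$, which is
Zariski dense in $GL_d$.
\end{proof}

\subsection{The unit chiral algebra}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
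By Propositions \ref{prop:limit} and \ref{prop:local} and facts (1) and (3), the
$R_I$ are equivariant symmetric chiral operations of degree one on $\omega[d]$.
For two points, $k=\lambda_1$ identifies $C_I\times\R_+$ with $\R^d-\{0\}$, and
\eqref{eq:mom} gives $R_{\{1,2\}}(P_{12})=\delta_{\{1,2\}}$.

By Stokes' formula, $\int_{C_I}(\bd\alpha)^\epsilon$ is the sum of the integrals
of $\alpha^\epsilon$ over the faces $C_{I/S}\times C_S$. Fix $S$, and take
$\alpha=\alpha'\alpha''$ as in \S\ref{s:def}. By (2), the integral over this
face is, up to sign,
\[
 \int_{C_S}(\alpha')^\epsilon\cdot\int_{C_{I/S}}(\alpha'')^\epsilon .
\]
It has a limit by Proposition \ref{prop:limit}, which we may compute in stages.
Give all pairs not contained in $S$ the same parameter $\epsilon''$, and first
let the other parameters tend to zero. We obtain $R_S(\alpha')$ times a smooth
function of $z$. Apply the Leibniz rule to this product. On the support of
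$\delta_S$ we have $x_{ij}^\epsilon=x_{\bullet j}^\epsilon$ for $i\in S$ and
$j\notin S$, by (2). Letting $\epsilon''\to0$ therefore gives
$(R_{I/S}\circ R_S)(\alpha)$, as defined in \S\ref{s:def}. With (3), this proves
\eqref{eq:Linf}.
\end{proof}

For $\alpha\in\A$ write $R_{\{1,2\}}(\alpha_{12})=F(\lambda_1)\delta_{\{1,2\}}$,
and put $\Res\alpha=F(0)$. This functional kills derivatives, and $\Res P=1$. By
Lemma \ref{lem:span} it induces an isomorphism
\begin{equation}\label{eq:Res}
 \Res\colon\A/\operatorname{Im}\partial\xrightarrow{\ \sim\ }\C .
\end{equation}
Up to normalization, it is thus the residue of \cite{FHK}.

\subsection{The one-loop graph}
Let $\psi$ be the function on $\R/\Z$ with $\psi(t)=\frac12-t$ for $0\le t<1$.
It has mean zero, and it jumps by $1$ at the origin.

\begin{prop}\label{prop:wheel}
Let $I=\Z/(d+1)$, and let $q_0,\dots,q_d$ be polynomials on $\C^d$. Then
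\begin{multline*}
 R_I\Big(\prod_{i=0}^d\big(q_i(-\partial)P\big)_{i,i+1}\Big)\\
 =\pm\det(\lambda_1,\dots,\lambda_d)
 \int_{0=t_0<t_1<\dots<t_d<1}\ \prod_{i=0}^d
 q_i\Big(\sum_j\psi(t_i-t_j)\lambda_j\Big)\,dt\cdot\delta_I ,
\end{multline*}
where the sign depends only on $d$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:span} and \eqref{eq:mom}, we must integrate
$e^{-(\lambda|z)}\prod q_i(k_i)\,d^dk_i$ over $C_I\times\R_+^{d+1}$. Here
$k_i=r_iu_{i,i+1}$ and $\lambda_i=k_i-k_{i-1}$. Discard the null set where the
$p_i$ are affinely dependent, and fix the scale of $p$ by requiring
\[
 p_i-p_{i+1}=(t_{i+1}-t_i)k_i,\qquad 0=t_0<t_1<\dots<t_{d+1}=1 .
\]
Then $\sum(t_{i+1}-t_i)k_i=0$ is the only linear relation among the $k_i$. So
$k$ is a diffeomorphism onto the set $U$ of simplices $(k_0,\dots,k_d)$ that
contain the origin in their interior. The barycentric coordinates of the origin
give its inverse.

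The step function on $\R/\Z$ with value $k_i$ on $[t_i,t_{i+1})$ has mean zero
and jumps by $\lambda_j$ at $t_j$. Since $\sum\lambda_j=0$, it equals
$\sum_j\psi(t-t_j)\lambda_j$. Hence
\[
 k_i=\sum_j\psi(t_i-t_j)\lambda_j .
\]
Thus $(t,\lambda)$, with $\det(\lambda_1,\dots,\lambda_d)\ne0$, are coordinates
on $U$. Since $\partial k_0/\partial t_j=\lambda_j$ for $j\ge1$, Lebesgue measure
on $U$ is $|\det(\lambda_1,\dots,\lambda_d)|\,dt\,d\lambda$.

The sign of the determinant distinguishes the two components of $U$. A
reflection of $\R^d$ exchanges them. It multiplies the orientation of $C_I$ by
$(-1)^d$, and that of $(\R^d)^{d+1}$ by $(-1)^{d+1}$. So the two components are
counted with opposite signs, which removes the absolute value.
\end{proof}

\section{Free-field realization}

\subsection{Free ghost chiral algebras}
We recall the construction of \cite[\S\S3.2--3.3]{GWW}, which starts from any
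unit chiral algebra $\{\mu_I\}$. Let $\mathbf F$ be the free graded commutative
$\D$-algebra on the components of a $V$-valued field $\gamma$ of degree $0$ and
a $V^*$-valued field $\beta$ of degree $d-1$. Put
$\F_V=\omega[d-1]\otimes\mathbf F$. Let $\mathcal P_I$ be the operator on
$\J^I\otimes\mathbf F^{\boxtimes I}$ that performs one contraction
\[
 \gamma^a(z_i)\,\beta_b(z_j)\longmapsto\kappa\,\delta^a_b\,P_{ij},
 \qquad i\ne j,
\]
in all possible ways, compatibly with derivatives. The constant $\kappa\ne0$ can
be changed by rescaling $\beta$, and we will fix $\kappa=\pm1$ below. The
operation $\mu_I^{\F}$ applies $e^{\mathcal P_I}$, then applies $\mu_I$ to the
coefficient in $\J^I$, and then multiplies the remaining fields on the diagonal.

These operations inherit \eqref{eq:Linf} from the unit. Indeed, $\mathcal P_I$
commutes with $\bd$ and $\D$, and
$e^{\mathcal P_I}=e^{\mathcal P_I-\mathcal P_S}e^{\mathcal P_S}$. By the Leibniz
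rule, multiplying the fields in $S$ on the diagonal turns
$\mathcal P_I-\mathcal P_S$ into $\mathcal P_{I/S}$.

Passing to the quotient by derivatives gives the $L_\infty$ algebra of modes
\[
 h(\F_V)=(\A\otimes_{\mathcal O}\F_V)/\operatorname{Im}\partial .
\]
Explicitly, if
$\mu_I^{\F}(b_1\boxtimes\dots\boxtimes b_n)=\sum F(\lambda)(b\,\delta_I)$, then
up to the Koszul and d\'ecalage signs,
\[
 [f_1b_1,\dots,f_nb_n]=\sum\big(F(\lambda)\cdot f_1\cdots f_n\big)\,b,
 \qquad f_i\in\A .
\]
In such expressions, as a result of integrating by parts, $\lambda_i$ acts as
$\partial$ on $f_i$ alone. By \eqref{eq:Res}, the modes of the direct summand
$\omega[d-1]\subset\F_V$ form the line spanned by $K=P\,d\mathbf z$.

\subsection{The central extension}
The dg Lie algebra $\mathfrak l=\mathfrak{witt}_d\ltimes\mathfrak g_d$ is spanned
by the elements
\[
 a=f\cdot\big((\tau|\partial)+X\big),\qquad
 f\in\A,\quad\tau\in\C^d,\quad X\in\mathfrak g .
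\]
It acts on $\A\otimes V$ by first-order differential operators. Define a cochain
map $\rho\colon\mathfrak l\to h(\F_V)$ by
\[
 \rho(a)=f\,d\mathbf z\ \beta\big((\tau|\partial)+X\big)\gamma .
\]

Take $a_0,\dots,a_d$ of this form. A vector field $T$ acts on the frame
$(\partial_s)$ of $\mathcal T$ by the matrix $-\Jac T$. For $a_i$ this matrix is
$M_if_i$, where $M_i=-\tau_i\otimes\lambda_i$. Let $\Phi$ be the coefficient of
$s_0\cdots s_d$ in
\[
 \Td\Big(\sum s_iM_i\Big)\,\tr_V\exp\Big(\sum s_iX_i\Big),
 \qquad \Td(M)=\det\frac{M}{1-e^{-M}} .
\]

\begin{defn}\label{def:c}
The cochain $\mathsf c=[\Td(\mathcal T)\Ch(V)]_{2d+2}$ on $\mathfrak l$ is
\[
 \mathsf c(a_0,\dots,a_d)
 =\Res\big(\det(\lambda_1,\dots,\lambda_d)\,\Phi\cdot f_0\cdots f_d\big).
\]
\end{defn}

On $\mathfrak g_d$ this is the cocycle of \cite{FHK} attached to the symmetrized
trace. We write it out for $d=2$ in \S\ref{s:explicit}.

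\begin{thm}\label{thm:main}
The element $K\in h(\F_V)$ is nonzero, closed and central. There is a sign
$\varepsilon_d$, depending only on $d$, such that
\[
 [\rho(a),\rho(b)]=\rho([a,b]),\qquad
 [\rho(a_0),\dots,\rho(a_d)]=\varepsilon_d\,\mathsf c(a_0,\dots,a_d)\,K .
\]
All other brackets of two or more elements of $\rho(\mathfrak l)$ vanish.
Consequently $\mathsf c$ is a cocycle, and $1\mapsto\varepsilon_dK$ extends
$\rho$ to a strict $L_\infty$ morphism from the central extension
$\mathfrak l^\flat_{\mathsf c}=\mathfrak l\oplus\C$ to $h(\F_V)$.
\end{thm}

\begin{proof}
\emph{Step 1: the graphs.}
Each term of $e^{\mathcal P_I}$ produces a product $\alpha$ of derivatives of
propagators, indexed by a graph on $I$. If the graph has a component $S\ne I$,
then $\sum_{i\in S}\lambda_i^1$ kills $\alpha$. This operator is injective on
$\Delta_*\mathcal O$, so $\mu_I(\alpha)=0$. In particular $K$ is central. It is
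nonzero by \eqref{eq:Res}, and closed because $P$ has top degree.

Each $\rho(a)$ contains one $\beta$ and one $\gamma$. A connected graph on $n$
such inputs is therefore a path or a cycle, and $\alpha$ has degree $(n-1)(d-1)$
or $n(d-1)$ respectively. This degree must equal $d(n-1)-1$. Only the single edge
and the cycles of length $d+1$ remain.

\emph{Step 2: the edge.}
Since $\mu_{\{1,2\}}(P_{12})=\delta_{\{1,2\}}$, contracting the $\gamma$ of
$\rho(a)$ with the $\beta$ of $\rho(b)$ gives $\pm\kappa$ times the quadratic
field of the composite operator $ab$. Fix $\kappa$ so that this factor is $1$. By
skew-symmetry, the two contractions add up to $\rho([a,b])$.

\emph{Step 3: the cycles.}
Contracting the $\gamma$ at $i$ with the $\beta$ at $i+1$, for every $i$, gives
the trace of the expression in Proposition \ref{prop:wheel} with
$q_i(k)=X_i-(\tau_i|k)$. The other cycles arise by permuting the labels
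$1,\dots,d$. By skew-symmetry each comes with the sign of the permutation, which
cancels the sign from the determinant. The corresponding $d!$ simplices fill the
cube $0<t_1,\dots,t_d<1$. Rotation invariance lets us integrate over $t_0$ as
well. So the bracket is $\varepsilon_dK$ times the expression in Definition
\ref{def:c}, with $\Phi$ replaced by
\begin{equation}\label{eq:torus}
 \int_{(\R/\Z)^{d+1}}\tr_V\prod_i
 \Big(X_i-\sum_j\psi(t_i-t_j)\,(\tau_i|\lambda_j)\Big)\,dt .
\end{equation}
The factors are taken in the cyclic order of the points $t_i$.

\emph{Step 4: the integral \eqref{eq:torus} equals $\Phi$.}
By multilinearity we may assume that $X_i=0$ for $i$ in a subset $N$, and that
$\tau_i=0$ for $i\notin N$. The integrand is then the trace of the cyclically
ordered product of the $X_i$, $i\notin N$, multiplied by
\[
 \sum_{\pi\colon N\to I}\ \prod_{i\in N}
 \big(-\psi(t_i-t_{\pi(i)})\,(\tau_i|\lambda_{\pi(i)})\big).
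\]
If some $i\in N$ is not in the image of $\pi$, then $t_i$ occurs only in the
factor $\psi(t_i-t_{\pi(i)})$, which has mean zero. So only permutations of $N$
contribute, and the integral splits into two factors.

The variables outside $N$ give the symmetrized trace of the $X_i$. This is the
coefficient of $\prod_{i\notin N}s_i$ in $\tr_V\exp(\sum s_iX_i)$.

A cycle $(i_1\cdots i_m)$ of $\pi$ contributes $w_m\tr(M_{i_m}\cdots M_{i_1})$,
where
\[
 w_m=\int_{(\R/\Z)^m}\psi(t_1-t_2)\cdots\psi(t_m-t_1)\,dt=-\frac{B_m}{m!}
\]
and $x/(e^x-1)=\sum B_mx^m/m!$. Indeed, $w_1=\psi(0)=\frac12$. For $m\ge2$ the
Fourier series of $\psi$ gives $w_m=\sum_{n\ne0}(2\pi\sqrt{-1}\,n)^{-m}$, and we
apply Euler's formula. Since
$x\frac{d}{dx}\log\frac{x}{1-e^{-x}}=1-\frac{x}{e^x-1}$, we have
\[
 \Td(M)=\exp\sum_{m\ge1}\frac{w_m}{m}\tr M^m .
\]
The coefficient of $\prod_{i\in N}s_i$ in $\Td(\sum s_iM_i)$ is therefore exactly
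our sum over permutations of $N$.

This proves the formulas for the brackets. The cocycle condition for $\mathsf c$
is the component along $K$ of the $L_\infty$ relations in $h(\F_V)$.
\end{proof}

\section{The case of $\mathbb A^2$}

Let $d=2$, and write $a\wedge b=\det(a,b)$. For a simple graph $\Gamma$ on $I$,
let $\J_\Gamma\subset\J^I$ be generated by the $z_i$ and by $x_e,\bd x_e$ for the
edges $e$ of $\Gamma$. Its top degree is the number of edges.

\subsection{Independence of the unit}
As observed in \cite{GWW}, the $L_\infty$ relations determine many operations in
this dimension. We use the following version of that observation.

\begin{lem}\label{lem:exact}
If $\Gamma$ contains a cycle, then every element of top degree in $\J_\Gamma$ is
exact in $\J_\Gamma$.
\end{lem}

\begin{proof}
We have $z^1P=\bd x^2$, $z^2P=-\bd x^1$ and $\A^1=\D\cdot P$. So any element of
$\A^1$ becomes exact when multiplied by a monomial in $z$ of high enough degree.
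Orient the cycle $e_0,\dots,e_m$ so that $\sum z_{e_i}=0$. Then
\[
 1=(x_{e_0}|z_{e_0})^L=\Big(-\sum_{i=1}^m(x_{e_0}|z_{e_i})\Big)^L .
\]
Multiply a product of one-forms, one for each edge, by the right side with $L$
large. In every resulting term, the factor on some $e_i$ with $i\ge1$ is exact,
and all the other factors are closed.
\end{proof}

\begin{cor}\label{cor:any}
All unit chiral algebras on $\mathbb A^2$ have the same binary and ternary
operations. Theorem \ref{thm:main} holds for each of them.
\end{cor}

\begin{proof}
By Lemma \ref{lem:span}, the binary operation is determined by its value on
$P_{12}$. The ternary operation is supported in degree three, where every element
is exact by Lemma \ref{lem:exact}. It is therefore determined by
\eqref{eq:Linf}. Step 1 of the proof of Theorem \ref{thm:main} applies to any
unit chiral algebra, and shows that no other operation contributes.
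\end{proof}

\subsection{The explicit cocycle}\label{s:explicit}
Put $\ch_m^{\mathcal T}=\tr M^m/m!$ and $\ch_m^V=\tr_VX^m/m!$. Since
$w_1=\frac12$, $w_2=-\frac1{12}$ and $w_3=0$, the function $\Phi$ is the
polarization of
\begin{multline*}
 \ch_3^V+\tfrac12\ch_1^{\mathcal T}\ch_2^V
 +\Big(\tfrac18(\ch_1^{\mathcal T})^2-\tfrac1{12}\ch_2^{\mathcal T}\Big)\ch_1^V\\
 +\dim V\cdot\Big(\tfrac1{48}(\ch_1^{\mathcal T})^3
 -\tfrac1{24}\ch_1^{\mathcal T}\ch_2^{\mathcal T}\Big).
\end{multline*}
This is the class of \cite[\S3.4]{GWW}. The cocycles displayed there use
$+\Jac T$, but their Virasoro field is written with the right action of
$\partial$, so it is our $\rho(-T)$. For that field the two formulas agree term
by term.

The sign $\varepsilon_d$ only fixes a generator of the central line. For
completeness we check that $\varepsilon_2=1$, with the d\'ecalage convention
that the $n$-ary bracket is $(-1)^n\mu_I^{\F}$ on elements of degree zero. Orient
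$C_I$ so that $\R_+\times C_I$ has the standard orientation of
$\Conf_I(\R^2)/\R^2$. Then each face $C_{I/S}\times C_S$ has the product
orientation, and the minus sign in \eqref{eq:Linf} comes from exchanging the odd
forms $\alpha'$ and $\alpha''$.

Let $\phi_e$ be the angle of $u_e$. When only the point $p_l$ moves,
\begin{equation}\label{eq:angle}
 d\phi_{li}\wedge d\phi_{lj}
 =\frac{u_{li}\wedge u_{lj}}{|p_l-p_i|\,|p_l-p_j|}\,d^2p_l .
\end{equation}
In the triangle, $u_{21}\wedge u_{20}$ and $\lambda_1\wedge\lambda_2$ have
opposite signs. So the sign in Proposition \ref{prop:wheel} is $-1$. In Step 2
the odd element $P$ moves past $\beta$, so $\kappa=-1$. In Step 3 the
contractions give $\kappa^3=-1$, the d\'ecalage gives $-1$, and moving the odd
element $f_0f_1f_2$ past the ternary bracket gives $-1$. Together with the sign
in Proposition \ref{prop:wheel}, these three signs multiply to $\varepsilon_2=1$.

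\subsection{The recursion for Laman graphs}
Let $\Gamma$ have ordered, oriented edges, and put $P_\Gamma=\prod_eP_e$. For a
polynomial $q$ in the edge momenta, write
\[
 R_I\big(q(-\partial)P_\Gamma\big)=\langle q\rangle_\Gamma(\lambda)\,\delta_I,
\]
where $k_e$ acts as $-\partial$ on the factor $P_e$. Form $\Gamma^\star$ by
joining a new vertex $\star$ to both ends of an edge $ij$, with
$P_{\Gamma^\star}=P_\Gamma P_{\star i}P_{\star j}$. The graphs built from one
edge by such moves are the Laman graphs of type $\mathrm I'$.

\begin{prop}\label{prop:rec}
Let $\lambda^\triangleright$ be obtained by adding $(1-s)\lambda_\star$ to
$\lambda_i$ and $s\lambda_\star$ to $\lambda_j$. Let $q^\triangleright$ be
obtained from $q$ by the substitution
\[
 (k_{ij},\,k_{\star i},\,k_{\star j})\longmapsto
 \big(rk_{ij},\ (1-s)\lambda_\star-(1-r)k_{ij},\ s\lambda_\star+(1-r)k_{ij}\big).
\]
Then
\[
 \langle q\rangle_{\Gamma^\star}(\lambda)=\int_0^1\!\!\int_0^1
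 \big\langle r\,(\lambda_\star\wedge k_{ij})\,q^\triangleright\big\rangle_\Gamma
 (\lambda^\triangleright)\,dr\,ds .
\]
For graphs of type $\mathrm I'$, the formula holds in every unit chiral algebra.
\end{prop}

\begin{proof}
In \eqref{eq:mom}, each edge contributes the form $d\phi_e$ and the measure
$r_e\,dr_e$. Fix the old points and put $u=u_{ij}$. Since
$(p_\star-p_j)-(p_\star-p_i)$ is a positive multiple of $u$, the triples
$(p_\star,r_{\star i},r_{\star j})$ correspond bijectively, up to null sets, to
the pairs
\[
 k_{\star i}=(1-s)\lambda_\star-vu,\qquad k_{\star j}=s\lambda_\star+vu,
 \qquad 0<s<1,\quad v>0 .
\]
We have $k_{\star i}\wedge k_{\star j}=v\,\lambda_\star\wedge u$. So by
\eqref{eq:angle}, the new edges contribute the signed measure
$(\lambda_\star\wedge u)\,d^2\lambda_\star\,ds\,dv$. Now put $r_{ij}=r\varrho$
and $v=(1-r)\varrho$, so that
$r_{ij}\,dr_{ij}\,dv=r\varrho\cdot\varrho\,d\varrho\,dr$. Regard $\varrho u$ as
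the momentum of the edge $ij$ in $\Gamma$. The vertex momenta of $\Gamma$ are
then $\lambda^\triangleright$, and the formula follows.

For the last claim, recall that graphs of type $\mathrm I'$ have no $K_4$ minor,
and that a graph on $n\ge2$ vertices with no $K_4$ minor has at most $2n-3$ edges
\cite[\S7.3]{Di}. We show by induction on $n$ that all unit chiral algebras agree
on $\J_\Gamma$ whenever $\Gamma$ has no $K_4$ minor. The case $n=2$ is in
Corollary \ref{cor:any}. By degree, $\mu_I$ vanishes on $\J_\Gamma$ unless
$\Gamma$ has $2n-3$ edges. In that case $\Gamma$ is connected, since otherwise a
bridge could be added, and for $n\ge3$ it contains a cycle. Lemma
\ref{lem:exact} and \eqref{eq:Linf} then express $\mu_I$ through the operations
on connected induced subgraphs and on their contractions. These are smaller
minors of $\Gamma$.
\end{proof}

Taking $q=\exp(-\sum_e(k_e|\mathfrak z_e))$, as a formal series in the
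$\mathfrak z_e$, gives the recursive formula of \cite[\S4.3]{GWW}.

\end{document}
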